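\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}
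\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tst}{\Theta^{\mathrm{st}}}

\title[Stability of toral character sums]{A short proof of the
stability of unramified, toral, supercuspidal character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of DeBacker and Spice that their
twisted version of Reeder's positive-depth L-packets has stable
character sums. We work directly with the inducing data, and express
the whole sum, near each element of finite order prime to $p$, as the
Fourier transform of one stably invariant function. No earlier formula
for supercuspidal characters is used.
\end{abstract}

\maketitle

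\section{Introduction}

In \cite[Theorem 5.10]{DS}, DeBacker and Spice prove that, after a
quadratic twist, the unramified, toral, supercuspidal L-packets
proposed by Reeder \cite{Ree} have stable character sums. They start
from the character formul{\ae} of \cite{AS09}, which rest on the theory
of normal approximations \cite{AS08}. They evaluate the indices and
roots of unity in those formul{\ae}, regroup the resulting orbital
integrals into stable ones, and finally apply a theorem of Waldspurger
\cite{Wal} about the Fourier transform on Lie algebras. The later proofs
of Kaletha \cite[Theorem 6.3.2]{Kal} and of Fintzen, Kaletha, and Spice
\cite[\S4.4]{FKS} reach larger classes of representations by the same
plan, the latter using the character formul{\ae} of \cite{Spi}. Chan and
Oi \cite{CO} obtain the unramified, toral character formula in another
way, from character sheaves on parahoric subgroups.

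In this paper, we prove the theorem of DeBacker and Spice in full
(Theorem \ref{thm:stable}). Like the proofs above, ours ends with
Waldspurger's theorem. Everything before that step is replaced by a
direct calculation of the following identity. Let $\Tst$ be the
character sum, $s$ an element of finite order prime to $p$, and $\fh$
the centraliser of $s$ in the Lie algebra $\fg$. Then, as distributions
in the topologically nilpotent variable $Y \in \fh$,
\begin{equation}\label{eq:intro}
\Tst(s\exp Y)
= c\,\frac{w(\fg)}{w(\fh)}
\int_{\Omega \cap \fh} \theta_\xi(s)\,\psi(B(\xi, Y))\,d\xi .
\end{equation}
Here $\Omega$ is an open subset of $\fg$, closed under stable conjugacy,
each point $\xi$ of which determines a character $\theta_\xi$ of its
centraliser; $d\xi$ is Haar measure on $\fh$; $w$ is the Weil index; and
$c$ is a constant. Three observations lead to \eqref{eq:intro}.
\begin{itemize}
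\item The set $\Omega$ is partitioned into cosets of lattices, which we
call cells. There is exactly one cell for each term of the Frobenius
formula of each member of the packet (\S\ref{sec:cells}). Thus no
double cosets have to be counted.
\item The term belonging to a cell $C$ is the integral in
\eqref{eq:intro} taken over $C \cap \fh$ (\S\ref{sec:fixed}). This is
the Fourier transform of a coset of a lattice, so no orbital integrals,
discriminants, or normal approximations appear.
\item The sign contributed by the Weil representation is
$w(\fg)/w(\fh)$, whatever the cell (\S\ref{sec:sign}). This is already
the constant required by Waldspurger's theorem, so there are no signs
left to compare.
\end{itemize}
Apart from Waldspurger's theorem and standard structure theory, we quote
only the construction of the representations \cite{Adl,Yu}, the local
constancy of characters \cite{HC}, and the character of the finite Weil
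representation on a torus \cite{Ger}.

Several of the ideas have precedents. The shape of \eqref{eq:intro} is
that of the formula of Duflo, Heckman, and Vergne \cite{DHV} for real
groups; for a $p$-adic formula of this shape in terms of orbital
integrals, see \cite[Theorem 4.3.5]{FKS}. Attaching a coset of a lattice
to a representation of a compact open subgroup is Howe's idea
\cite{How}; see also \cite{KM}. Descent by the topological Jordan
decomposition, followed by Waldspurger's theorem, is the depth-zero
strategy of \cite{DR,KV06}, and \cite{CO} applies that decomposition to
Yu's inducing data. Bezrukavnikov, Kazhdan, and Varshavsky \cite{BKV},
and recently Bhattacharya and Li \cite{BL}, prove that certain Bernstein
projectors are stable by recognising them as Fourier transforms of
stable open sets; this is the analogue of the case $s = 1$. Kaletha
\cite[\S4]{Kal} relates the signs in character formul{\ae} to
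$\epsilon$-factors, and so to Weil indices. Our contribution is the
cell-by-cell identity, Proposition \ref{prop:cell}, and its use on the
entire packet at once.

We fix notation in \S\ref{sec:notation}, and collect what we need about
the exponential map in \S\ref{sec:MP}. We prove \eqref{eq:intro} in
\S\ref{sec:char}, and deduce stability in \S\ref{sec:stable}.

\section{Notation}\label{sec:notation}

\subsection{Fields and groups}

Let $k$ be a finite extension of $\mathbb Q_p$ of ramification degree
$e$, with ring of integers $\fo$, maximal ideal $\fp = \varpi\fo$, and
residue field $\ff$ of order $q$. Valuations are normalised so that
$\varpi$ has valuation $1$. Put $\Gamma = \Gal(\bar k/k)$. For an
algebraic $k$-group $\bH$, we write $H$ for $\bH(k)$ and $\fh$ for the
$k$-points of its Lie algebra.

Let $\bG$ be a connected, reductive $k$-group, of absolute rank $\ell$.
Throughout, we make the assumption \cite[Restriction 12.4.1(2)]{DR}
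under which the theorem of DeBacker and Spice is stated.

\begin{hyp}\label{hyp}
There is a $k$-embedding $\bG \subseteq \GL_n$ with $p \ge (2 + e)n$.
\end{hyp}

There is nothing to prove for a torus, so we suppose that $\bG$ is not
one. Then $n \ge 2$ and $p \ge 2e + 4$. The absolute Weyl group $W$
permutes the weights of $k^n$ faithfully, so $p \nmid |W|$.

Fix an elliptic maximal torus $\bT$ in $\bG$ that splits over an
unramified extension, and a character $\phi$ of $T$ that is
$\bG$-generic of depth $r > 0$ in the sense of \cite[\S9]{Yu}. (We
spell this out in \S\ref{sec:reps}.) Since $\bT$ is unramified, $r$ is
an integer.

\begin{defn}
If $g \in \bG(\bar k)$ and $g^{-1}\sigma(g) \in \bT(\bar k)$ for all
$\sigma \in \Gamma$, then $\Int(g)$ is a $k$-isomorphism of $\bT$ onto a
torus $\bS$. Put $\theta = \phi \circ \Int(g)^{-1}$. We call
$(S, \theta) = {}^g(T, \phi)$ a \emph{stable conjugate} of $(T, \phi)$.
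From now on, a \emph{pair} is a stable conjugate of $(T, \phi)$.
\end{defn}

By Hilbert's Theorem 90, one gets the same pairs by requiring $g$ to be
rational over an unramified extension, as in \cite{DS}. Since
$H^1(k, \bT)$ is finite, there are finitely many $G$-orbits of pairs.

\subsection{Fourier transforms}\label{sec:FT}

Choose a $\bG$-invariant, symmetric bilinear form $B$ on $\fg$ as
follows. On each absolutely simple factor, require that
$B(H_\alpha, H_\alpha) = 2$ for the coroots $H_\alpha$ of the long
roots. On the centre, which is the Lie algebra of an unramified torus,
take any form that is perfect on the standard lattice. Since $p > 3$ and
$p \nmid |W|$, over an unramified splitting field the form $B$ is
perfect on the standard lattice of a split maximal torus, and pairs
opposite Chevalley root vectors to units (compare
\cite[Proposition 4.1]{AR}).

Fix a character $\psi$ of $k$ that is trivial on $\fp^{r + 1}$ but not
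on $\fp^r$. This choice of level absorbs all later dependence of signs
on the parity of $r$.

\begin{defn}
Let $\fu \subseteq \fg$ be a subspace on which $B$ is non-degenerate. We
put
\[
\hat f(\xi) = \int_{\fu} f(Y)\psi(B(\xi, Y))\,dY
\qquad (f \in C_c^\infty(\fu)),
\]
where $dY$ is the self-dual Haar measure. The dual of an $\fo$-lattice
$L \subseteq \fu$ is $L^\vee = \{Y \in \fu : \psi(B(Y, L)) = 1\}$, and
$\vol(L)\vol(L^\vee) = 1$. The \emph{Weil index} \cite{Wei} of $\fu$ is
\begin{equation}\label{eq:weil}
w(\fu) = |L/L^\vee|^{-1/2}\sum_{v \in L/L^\vee}
\psi\bigl(\tfrac12 B(v, v)\bigr),
\end{equation}
where $L$ is any lattice containing $L^\vee$. It is a root of unity, is
independent of $L$, and is multiplicative in orthogonal sums.
\end{defn}

\section{Moy--Prasad filtrations}\label{sec:MP}

Let $(S, \theta)$ be a pair. The unramified, elliptic torus $\bS$
determines a point $x$ of the reduced building of $G$, and so
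Moy--Prasad filtrations $G_{x, a}$ and $\fg_{x, a}$. The filtrations
$S_a$ and $\fs_a$ jump only at integers. Write $\fn$ for the orthogonal
complement of $\fs$ in $\fg$, and $\fn_{x, a} = \fn \cap \fg_{x, a}$.
Then $\fg_{x, a} = \fs_a \oplus \fn_{x, a}$. By our choices of $B$ and
$\psi$, we have $\fg_{x, a}^\vee = \fg_{x, (r - a)+}$. In particular, in
$\fs$ and $\fn$, respectively,
\begin{equation}\label{eq:dual}
\fs_r^\vee = \fs_1
\qquad\text{and}\qquad
\fn_{x, r/2}^\vee = \fn_{x, (r/2)+}.
\end{equation}
Since $\bS$ is unramified and elliptic, $S = \Lambda \times S_0$, where
$\Lambda$ is the group of values at $\varpi$ of the central
$k$-cocharacters of $\bG$.

Call $Y \in \fg$ \emph{topologically nilpotent} if its eigenvalues on
$k^n$ have positive valuation, and $u \in G$ \emph{topologically
unipotent} if the same is true of $u - 1$. Such valuations are at least
$1/n > e/(p - 1)$. Hence the series $\exp$ and $\log$ converge, and give
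mutually inverse, analytic bijections between these two open sets, which
commute with conjugation by $\bG(\bar k)$ (see \cite[Appendix B]{DR}).
The next lemma is standard; we only need depths at least $1/2$, where
the estimates are easy.

\begin{lem}\label{lem:exp}
Let $a \ge 1/2$.
\begin{enumerate}[\upshape(a)]
\item The exponential gives a group isomorphism $\fs_1 \to S_1$, and a
bijection $\fg_{x, a} \to G_{x, a}$ that induces the Moy--Prasad
isomorphism $\fg_{x, a}/\fg_{x, 2a} \to G_{x, a}/G_{x, 2a}$.
\item We have $\exp(\fs_1 + \fn_{x, a}) = S_1G_{x, a}$. If
$Z \in \fs_1$ and $A \in \fn_{x, a}$, then
$\exp(Z + A) = \exp(Z)\exp(A')$ with
$A' \in A + \fn_{x, a+} + \fg_{x, 2a}$.
\item If $A \in \fg_{x, a}$ and $\eta \in \fg_{x, 0}$, then
$\Ad(\exp A)\eta \in \eta + [A, \eta] + \fg_{x, 2a}$.
\end{enumerate}
\end{lem}

\begin{proof}
By taking Galois-fixed points at the end, we may work over an unramified
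extension that splits $\bS$. A Chevalley lattice in the faithful
representation, with its weight spaces rescaled according to $x$, gives
an operator norm in which $\fg_{x, a}$ has norm at most $q^{-a}$. Since
$1/2 > e/(p - 1)$, the Campbell--Hausdorff formula holds on
$\fg_{x, 1/2}$. The coefficients of its brackets of length $m \ge 2$,
and also $1/m!$, have valuation at least
\[
-e\lfloor (m - 1)/(p - 1)\rfloor \ge -(m - 2)/2
\]
\cite[Ch.~II, \S8]{Bou}; the inequality holds because $p \ge 2e + 4$.
Thus a term whose entries have depth at least $1/2$, and two of whose
entries have depths $a$ and $b$, has depth at least $a + b$. The same
count gives (c).

It follows that $\exp(\fg_{x, a})$ is a group, and that $\exp$ is
additive modulo depth $2a$. The exponential carries $\fs_a$ and the
filtered root spaces onto $S_a$ and the filtered root groups, which
generate $G_{x, a}$. Hence $G_{x, a}$ is a compact subgroup of
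$\exp(\fg_{x, a})$, and is dense by successive approximation. This gives
(a).

For (b), expand $A' = \log(\exp(-Z)\exp(Z + A))$. The brackets in which
$A$ occurs once lie in $\fn_{x, a+}$, and those in which it occurs more
often lie in $\fg_{x, 2a}$. Conversely,
$\log(\exp(Z)\exp(A'')) \in Z + \fg_{x, a} \subseteq \fs_1 + \fn_{x, a}$
for every $A'' \in \fg_{x, a}$.
\end{proof}

\section{Character formul\ae}\label{sec:char}

\subsection{The representations}\label{sec:reps}

Keep the pair $(S, \theta)$ of \S\ref{sec:MP}.

\begin{defn}
Put
\[
\Xi(S, \theta) = \{\xi \in \fs :
\theta(\exp Z) = \psi(B(\xi, Z)) \text{ for all } Z \in \fs_1\}.
\]
\end{defn}

By \eqref{eq:dual}, this is a coset of $\fs_r$, and it lies in $\fs_0$
because $\theta$ has depth $r$. Its elements $\xi$ therefore have a
common image in $\fs_0/\fs_1$. Yu's genericity conditions \cite[\S8]{Yu}
say that
\begin{itemize}
\item[(G1)] $d\alpha(\xi)$ is a unit for every absolute root $\alpha$ of
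$\bS$, and
\item[(G2)] no non-trivial element of the absolute Weyl group fixes this
common image.
\end{itemize}
By (G1), $\ad\xi$ is an automorphism of each lattice $\fn_{x, a}$. Hence
\[
\langle v, v'\rangle = \psi(B(\xi, [v, v'])) = \psi(B([\xi, v], v'))
\]
is a non-degenerate, alternating pairing on
$V = \fn_{x, r/2}/\fn_{x, (r/2)+}$, which is preserved by $S$.

The set of absolute roots whose root spaces have a jump at depth $r/2$
is stable under $\Gamma$ and, by \eqref{eq:dual}, under $-1$. Its orbits
$O$ under $\Gamma \times \{\pm1\}$ give an orthogonal decomposition
$V = \bigoplus_O V_O$. Choose $\alpha \in O$, and let $\ff_\alpha$ be
the residue field of its field of definition. There are two cases. In
both, $t \in S$ acts through the reduction of $\alpha(t)$.
\begin{itemize}
\item If $-\alpha \notin \Gamma\alpha$, then $O$ is
\emph{non-symmetric}. Here $V_O$ is the sum of two copies of
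$\ff_\alpha$, each isotropic for both $B$ and
$\langle\cdot, \cdot\rangle$, on which $t$ acts by $\alpha(t)$ and
$\alpha(t)^{-1}$. Let $\sgn_O$ be the quadratic character of
$\ff_\alpha^\times$.
\item If $-\alpha \in \Gamma\alpha$, then $O$ is \emph{symmetric}. Here
$\ff_\alpha$ is quadratic over a field $\ff_{\pm\alpha}$, with norm map
$N$, and $V_O \cong \ff_\alpha$, with $t$ acting by
$\alpha(t) \in \ker N$. The form $B$ pairs the $\alpha$-root space only
with its conjugate, so $\psi(\frac12 B(v, v)) = \psi_O(Nv)$ for a
non-trivial additive character $\psi_O$ of $\ff_{\pm\alpha}$. Let
$\sgn_O$ be the quadratic character of $\ker N$.
\end{itemize}

\begin{defn}
The twisting character of DeBacker and Spice \cite[\S4.3]{DS} is
$\varepsilon(t) = \prod_O \sgn_O(\alpha(t))$, for $t \in S$. Following
\cite[Definition 5.4]{DS}, let $\pi(S, \theta)$ be the representation
that the construction of Adler and Yu attaches to
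$(S, \theta\varepsilon)$.
\end{defn}

Note that $\varepsilon$ is trivial on $S_1$ and on the centre of $G$. We
recall the construction from \cite[\S\S4, 11]{Yu}. Put
\[
K = SG_{x, r/2}, \qquad
P = S_1G_{x, r/2}, \qquad
K_+ = S_1G_{x, (r/2)+}, \qquad
\fk_+ = \fs_1 + \fn_{x, (r/2)+}.
\]
By Lemma \ref{lem:exp}(b), we have $K_+ = \exp \fk_+$, and
$\exp(Z + A) \mapsto A$ identifies $P/K_+$ with $V$. The representation
$\pi(S, \theta)$ is irreducible \cite{Adl,Yu,Fin}, and is compactly
induced from a Heisenberg--Weil representation $\rho$ of $K$. The
formation of $(K, \rho)$ commutes with $G$-conjugation, and $\rho$ has
the following properties.
\begin{itemize}
\item[(Y1)] The group $K_+$ acts by the character $\hat\theta$ that is
$\theta$ on $S_1$ and that, on $G_{x, (r/2)+}$, corresponds to
$\psi(B(\xi, \cdot))$ under the Moy--Prasad isomorphism.
\item[(Y2)] If $u, u' \in P$ have images $v, v' \in V$, then
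$\rho(u)\rho(u') = \langle v, v'\rangle\rho(u')\rho(u)$.
\item[(Y3)] If $t \in S$, then
$\rho(t) = \theta(t)\varepsilon(t)\omega(t)$, where $\omega$ is the Weil
representation of $\Sp(V)$.
\end{itemize}
In Lemma \ref{lem:exp}(b), if $A \in \fn_{x, (r/2)+}$, then
$A' \in \fn + \fg_{x, r+}$, so that $\psi(B(\xi, A')) = 1$. Thus (Y1)
says that
\begin{equation}\label{eq:scalar}
\rho(\exp Y) = \psi(B(\xi, Y))
\qquad\text{for all $Y \in \fk_+$ and $\xi \in \Xi(S, \theta)$.}
\end{equation}

\begin{defn}
Put $\Tst = \sum \Theta_{\pi(S, \theta)}$, the sum of the characters
over the $G$-orbits of pairs. It is a distribution on $G$, given by a
locally constant function on the regular semisimple set \cite{HC}.
\end{defn}

\subsection{A root of unity}\label{sec:sign}

For the rest of \S\ref{sec:char}, fix an element $s \in G$ of finite
order prime to $p$. Let $\fh$ be the space of fixed points of $s$ in
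$\fg$, and $\fm$ its orthogonal complement. Then
$w(\fm) = w(\fg)/w(\fh)$.

We use the following facts about the Weil representation
\cite[Corollaries 2.5 and 4.8.1]{Ger}. On $\prod_O \Sp(V_O)$, it is the
tensor product of the Weil representations $\omega_O$ of the factors. If
$t \in S$ acts non-trivially on $V_O$, then $\tr\omega_O(t)$ is
$\sgn_O(\alpha(t))$ for non-symmetric $O$, and $-\sgn_O(\alpha(t))$ for
symmetric $O$. If $t$ acts trivially, then the trace is $|V_O|^{1/2}$.

\begin{lem}\label{lem:sign}
If $s \in S$, then $V^s$ is the image of $\fn_{x, r/2} \cap \fh$ in $V$,
and
\[
\tr\rho(s) = \theta(s)\,w(\fm)\,|V^s|^{1/2}.
\]
\end{lem}

\begin{proof}
Each $\alpha(s)$ is a root of unity of order prime to $p$, so it reduces
to $1$ only if it equals $1$. This gives the first assertion. It also
shows that the sum of the $V_O$ on which $s$ acts non-trivially is
$L/L^\vee$, where $L = \fn_{x, r/2} \cap \fm$ and the dual is taken in
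$\fm$. Let $b$ be the number of symmetric orbits in this sum. By (Y3)
and the facts just quoted,
$\tr\rho(s) = \theta(s)(-1)^b|V^s|^{1/2}$.

Now compute $w(\fm)$ from \eqref{eq:weil}, one orbit at a time. A
non-symmetric $V_O$ is hyperbolic, and contributes $1$. A symmetric one
contributes
\[
Q^{-1}\sum_{v \in \ff_\alpha} \psi_O(Nv)
= Q^{-1}\bigl(1 - (Q + 1)\bigr) = -1,
\]
where $Q = |\ff_{\pm\alpha}|$. Hence $w(\fm) = (-1)^b$.
\end{proof}

\subsection{Cells}\label{sec:cells}

Let $\Omega \subseteq \fg$ be the union of the sets $\Xi(S, \theta)$
over all pairs. Note that $\Xi({}^g(S, \theta)) = \Ad(g)\Xi(S, \theta)$.

\begin{lem}\label{lem:rigid}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item If $g \in \bG(\bar k)$ carries an element of $\Xi(S, \theta)$ into
$\Xi(S, \theta)$, then $g \in \bS(\bar k)$.
\item Each $\xi \in \Omega$ lies in $\Xi(S, \theta)$ for a unique pair,
which we denote by $(S_\xi, \theta_\xi)$. The centraliser of $\xi$ is
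$\bS_\xi$.
\item If $\xi \in \Omega$ and $g \in \bG(\bar k)$ satisfy
$\Ad(g)\xi \in \fg$, then $\Ad(g)\xi$ lies in $\Omega$, and its pair is
${}^g(S_\xi, \theta_\xi)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the element $g$ normalises $\bS$ by (G1), and has trivial image
in the Weyl group by (G2). Since any two pairs are stably conjugate, (b)
follows. In (c), each $g^{-1}\sigma(g)$ centralises $\xi$, so lies in
$\bS_\xi(\bar k)$.
\end{proof}

\begin{defn}
The \emph{cell} of $(S, \theta)$ is
$C(S, \theta) = \Xi(S, \theta) + \fn_{x, r/2}$. It is a coset of the
lattice $\fj = \fs_r + \fn_{x, r/2}$.
\end{defn}

\begin{lem}\label{lem:hensel}
$C(S, \theta) = \Ad(G_{x, r/2})\Xi(S, \theta) = \Ad(K)\Xi(S, \theta)$.
\end{lem}

\begin{proof}
The cell is preserved by $S$. It is preserved by $G_{x, r/2}$ by Lemma
\ref{lem:exp}(c), since $[\fg_{x, r/2}, \fs_0] \subseteq \fn_{x, r/2}$
and $\fg_{x, r} \subseteq \fj$. Conversely, consider an element
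$\xi + A$ of the cell, with $\xi \in \Xi(S, \theta)$ and
$A \in \fn_{x, a}$ for some $a \ge r/2$. Choose $A_1 \in \fn_{x, a}$
with $[\xi, A_1] = A$. Then $\Ad(\exp A_1)(\xi + A)$ lies in
$\xi + \fg_{x, 2a}$, hence in $\Xi(S, \theta) + \fn_{x, 2a}$. Repeat,
and pass to the limit.
\end{proof}

Thus $C(S, \theta)$ consists of those $\eta \in \Omega$ whose pair is
$K$-conjugate to $(S, \theta)$. Pairs that are $K$-conjugate have the
same cell, the same group $K$, and equivalent representations $\rho$.
Consequently, \emph{the cells partition $\Omega$}, and each cell $C$
determines a group $K_C$ and a function $\chi_C$ on $G$, namely,
$\tr\rho$ extended by $0$ off $K_C$. The $G$-orbits of cells correspond
bijectively to the $G$-orbits of pairs, and the stabiliser of $C$ in $G$
is $K_C$, by Lemma \ref{lem:rigid}(a).

\begin{cor}\label{cor:frob}
For every compactly supported measure $\mu$ on $G$ with locally constant
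density,
\[
\Tst(\mu) = \sum_C \int_G \chi_C\,d\mu,
\]
where the sum is over all cells and has finitely many non-zero terms.
\end{cor}

\begin{proof}
The space of $\pi = \pi(S, \theta)$ is the direct sum, over
$g \in G/K$, of the translates by $g$ of the space of $\rho$. Since
$\pi$ is admissible, $\pi(\mu)$ has finite rank. Hence only finitely
many of its diagonal blocks are non-zero, and its trace is the sum of
their traces. The block at $g$ has trace $\int \chi_C\,d\mu$, where
$C = \Ad(g)C(S, \theta)$. As $g$ and the $G$-orbit of $(S, \theta)$
vary, each cell occurs once.
\end{proof}

\subsection{A fixed-point formula}\label{sec:fixed}

If $\xi \in \Omega \cap \fh$, then $s \in S_\xi$ by Lemma
\ref{lem:rigid}(b). This allows the following definition.

\begin{defn}
Let $F_s$ be the function on $\fh$ whose value at $\xi$ is
$\theta_\xi(s)$ if $\xi \in \Omega$, and $0$ otherwise. Put
$c = q^{(r - 1)\ell/2}$.
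\end{defn}

\begin{prop}\label{prop:cell}
Let $C$ be a cell. Then $F_s$ is constant on $C \cap \fh$, and, for
every topologically nilpotent $Y \in \fh$,
\[
\chi_C(s\exp Y)
= c\,w(\fm)\int_{C \cap \fh} F_s(\eta)\,\psi(B(\eta, Y))\,d\eta.
\]
\end{prop}

\begin{proof}
Put $K = K_C$ and $u = \exp Y$. Suppose first that $s \notin K$. Since
$s$ is a limit of powers of $su$, we have $su \notin K$. Since
$S_\eta \subseteq K$ for every $\eta \in C$, the set $C \cap \fh$ is
empty. Thus both sides vanish.

Now suppose that $s \in K$. Then $s$ preserves $C$, which is a coset of
a $\Z_p$-lattice. The order of $s$ is a unit in $\Z_p$, so averaging an
$s$-orbit gives a point $\xi \in C \cap \fh$. Put
$(S, \theta) = (S_\xi, \theta_\xi)$, so that $s \in S$ and
$C = C(S, \theta)$.

Let $\eta \in C \cap \fh$. By Lemma \ref{lem:hensel}, its pair is
${}^g(S, \theta)$ for some $g \in G_{x, r/2}$. Both $g^{-1}sg$ and $s$
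are elements of order prime to $p$ in the Abelian group $S$, and their
quotient lies in the pro-$p$ group $G_{x, r/2}$. They are therefore
equal, and $F_s(\eta) = \theta(g^{-1}sg) = \theta(s)$.

We have $C \cap \fh = \xi + (\fj \cap \fh)$. By \eqref{eq:dual}, the
dual in $\fh$ of $\fj \cap \fh = \fs_r + (\fn_{x, r/2} \cap \fh)$ is
$\fk_+ \cap \fh$, and
\[
\vol(\fj \cap \fh) = |\fs_1/\fs_r|^{-1/2}\,|V^s|^{1/2}
= c^{-1}|V^s|^{1/2}.
\]
Hence the right-hand side of the asserted identity is
\[
\theta(s)\,w(\fm)\,|V^s|^{1/2}\,\psi(B(\xi, Y))
\]
if $Y \in \fk_+$, and $0$ otherwise. If $Y \in \fk_+$, then the
left-hand side has this value too, by \eqref{eq:scalar} and Lemma
\ref{lem:sign}.

It remains to show that $\chi_C(su) = 0$ if $Y \notin \fk_+$. We may
suppose that $u \in K$. The group $K/P \cong \Lambda \times S_0/S_1$ is
discrete and has no $p$-torsion, and $u^{p^m} \to 1$, so $u \in P$. Its
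image $v$ in $V$ is non-zero and lies in $V^s$. The pairing is
non-degenerate on $V^s$, so there is some
$A \in \fn_{x, r/2} \cap \fh$ with $\langle A, v\rangle \ne 1$. Since
$\exp A$ commutes with $s$, it follows from (Y2) that conjugation by
$\rho(\exp A)$ multiplies $\rho(su)$ by $\langle A, v\rangle$. Thus
$\tr\rho(su) = 0$.
\end{proof}

Summing over the cells gives the precise form of \eqref{eq:intro}.

\begin{thm}\label{thm:char}
Suppose that $f \in C_c^\infty(\fh)$ is supported on topologically
nilpotent elements $Y$ for which $s\exp Y$ is regular semisimple. Then
\[
\int_\fh \Tst(s\exp Y)f(Y)\,dY
= c\,\frac{w(\fg)}{w(\fh)}\int_\fh F_s(\xi)\hat f(\xi)\,d\xi.
\]
\end{thm}

\begin{proof}
Put $I(C) = \int_\fh \chi_C(s\exp Y)f(Y)\,dY$. By Proposition
\ref{prop:cell},
\[
I(C) = c\,w(\fm)\int_{C \cap \fh} F_s(\xi)\hat f(\xi)\,d\xi.
\]
The cells partition $\Omega$, and $|F_s| \le 1$, so $\sum_C I(C)$
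converges absolutely to the right-hand side of the asserted identity.

Let $U$ be a compact, open subgroup of $G$, with Haar probability
measure $dg$. Let $\mu$ be the image of $dg \otimes f(Y)\,dY$ under
$(g, Y) \mapsto g(s\exp Y)g^{-1}$. This map is a submersion on the
support. Indeed, with $\gamma = s\exp Y$, varying $g$ supplies the
directions $(1 - \Ad\gamma)\fg$, and varying $Y$ supplies their
complement $\fg^\gamma \subseteq \fh$. Hence $\mu$ has locally constant
density. It is supported on regular semisimple elements, and
$\Tst(\mu)$ is the left-hand side of the asserted identity. Finally, by
Corollary \ref{cor:frob} and absolute convergence,
\[
\Tst(\mu) = \sum_C \int_U I(\Ad(g)^{-1}C)\,dg
= \int_U \sum_C I(\Ad(g)^{-1}C)\,dg = \sum_C I(C). \qedhere
\]
\end{proof}

\section{Stable character sums}\label{sec:stable}

We first state the theorem of Waldspurger. Let $\bH \to \bH'$ be an
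inner twisting of connected, reductive $k$-groups. Give $\fh$ a
non-degenerate, invariant, symmetric bilinear form, give $\fh'$ the form
that corresponds to it under the twisting, and define measures, Fourier
transforms, and Weil indices as in \S\ref{sec:FT}. The twisting
identifies the adjoint quotients of the two Lie algebras with a single
$k$-variety $\fc$.

\begin{defn}
Functions $f \in C_c^\infty(\fh)$ and $f' \in C_c^\infty(\fh')$
\emph{match} if the measures $f(Y)\,dY$ and $f'(Y')\,dY'$ have the same
image on $\fc(k)$.
\end{defn}

By the Weyl integration formula, this is the usual condition that $f$
and $f'$ have the same regular, stable orbital integrals.

\begin{thm}[Waldspurger]\label{thm:wal}
If $f$ and $f'$ are supported on regular semisimple elements and match,
then $w(\fh)^{-1}\hat f$ and $w(\fh')^{-1}\hat f'$ match.
\end{thm}

This is \cite[Th\'eor\`eme 1.5]{Wal}, applied to each of $\bH$ and
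$\bH'$ with their quasi-split inner form as endoscopic group; in that
case the fundamental lemma is a tautology. For statements in terms of
test functions, see \cite[Theorem 4.1.3]{KV12} and
\cite[Theorem 2.7.1]{KP}. The two bilinear forms have the same dimension
and discriminant, so $w(\fh)/w(\fh') = \pm1$, and it makes no difference
whether one multiplies or divides by the Weil indices.

We repeat the standing assumptions in the statement of the main theorem.

\begin{thm}[DeBacker--Spice]\label{thm:stable}
Let $\bG$ satisfy Hypothesis \ref{hyp}. Let $\bT$ be an unramified,
elliptic maximal torus in $\bG$, and $\phi$ a $\bG$-generic character of
$T$ of positive depth. Put
\[
\Tst = \sum_{(S, \theta)} \Theta_{\pi(S, \theta)},
\]
the sum over the $G$-orbits of stable conjugates of $(T, \phi)$. If
$\gamma, \gamma' \in G$ are strongly regular semisimple and conjugate
under $\bG(\bar k)$, then $\Tst(\gamma) = \Tst(\gamma')$.
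\end{thm}

\begin{proof}
Write $\gamma' = g\gamma g^{-1}$. Let $G_{\mathrm c}$ be the set of
compact elements of $G$, that is, those whose eigenvalues are units. The
set $\Lambda G_{\mathrm c}$ is closed and contains every $K_C$, so
$\Tst$ vanishes off it, by Corollary \ref{cor:frob}. It contains both of
$\gamma$ and $\gamma'$, or neither. By (Y3), the central group $\Lambda$
acts on every $\pi(S, \theta)$ by $\phi$. We may therefore suppose that
$\gamma$ and $\gamma'$ are compact.

Take the topological Jordan decomposition $\gamma = s\exp Y$. Here
$s = \lim_m \gamma^{p^{m!}}$ has finite order prime to $p$, and $Y$ is
topologically nilpotent and fixed by $s$. The decomposition of $\gamma'$
is $s'\exp Y'$, with $s' = gsg^{-1}$ and $Y' = \Ad(g)Y$. Let $\bH$ and
$\bH'$ be the connected centralisers of $s$ and $s'$. Each
$g^{-1}\sigma(g)$ lies in the torus $C_\bG(\gamma) \subseteq \bH$, so
$\Int(g) \colon \bH \to \bH'$ is an inner twisting, and it preserves
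$B$. The elements $Y$ and $Y'$ have the same image in $\fc(k)$. They are
regular semisimple in $\fh$ and $\fh'$, since their centralisers there
are $\fg^\gamma$ and $\fg^{\gamma'}$.

We claim that $F_s$ and $F_{s'}$ are the pull-backs of a single function
$F$ on $\fc(k)$. Suppose that $\xi \in \Omega \cap \fh$ and
$\xi' \in \fh'$ have the same image. Since $\xi$ is regular semisimple,
$\xi' = \Ad(gh)\xi$ for some $h \in \bH(\bar k)$, and $gh$ conjugates
$s$ to $s'$. By Lemma \ref{lem:rigid}(c), we have $\xi' \in \Omega$ and
$\theta_{\xi'}(s') = \theta_\xi(s)$. The same argument applies with
$\fh$ and $\fh'$ exchanged, or with both elements in the same Lie
algebra. This proves the claim; we put $F = 0$ off the images of
$\Omega \cap \fh$ and $\Omega \cap \fh'$. The function $F$ is bounded.
It is Borel, because it is constant on the compact image of each of the
countably many sets $C \cap \fh$ and $C \cap \fh'$.

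The maps from $\fh$ and $\fh'$ to $\fc(k)$ are submersions at $Y$ and
$Y'$, so are projections in suitable local coordinates. Hence there are
matching functions $f$ and $f'$, each of integral $1$, supported in
arbitrarily small neighbourhoods of $Y$ and $Y'$. Take these
neighbourhoods so small that Theorems \ref{thm:char} and \ref{thm:wal}
apply, and that $\Tst(s\exp(\cdot))$ and $\Tst(s'\exp(\cdot))$ are
constant on them. Then
\[
\Tst(\gamma)
= c\,w(\fg)\int_{\fh} F_s\cdot w(\fh)^{-1}\hat f
= c\,w(\fg)\int_{\fh'} F_{s'}\cdot w(\fh')^{-1}\hat f'
= \Tst(\gamma').
\]
The outer equalities are Theorem \ref{thm:char}. The middle one holds
because, by Theorem \ref{thm:wal}, both sides integrate $F$ against the
same measure on $\fc(k)$.
\end{proof}

\begin{rem}
The statement in \cite{DS} also assumes two hypotheses from \cite{AS08},
and that $\gamma$ is $r$-approximable. We have used none of these. The
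twist by $\varepsilon$ enters only in Lemma \ref{lem:sign}. Without it,
$F_s(\xi)$ would acquire the factor $\varepsilon(s)$, which depends on
the position of $\bS_\xi$ in the building and need not be stably
invariant (compare \cite[Example 5.5]{DS}).
\end{rem}

\begin{thebibliography}{99}

\bibitem{Adl} J.~D. Adler, \emph{Refined anisotropic $K$-types and
supercuspidal representations}, Pacific J. Math. \textbf{185} (1998),
1--32.

\bibitem{AR} J.~D. Adler and A.~Roche, \emph{An intertwining result for
$p$-adic groups}, Canad. J. Math. \textbf{52} (2000), 449--467.

\bibitem{AS08} J.~D. Adler and L.~Spice, \emph{Good product expansions
for tame elements of $p$-adic groups}, Int. Math. Res. Pap. (2008).

\bibitem{AS09} J.~D. Adler and L.~Spice, \emph{Supercuspidal characters
of reductive $p$-adic groups}, Amer. J. Math. \textbf{131} (2009),
1137--1210.

\bibitem{BKV} R.~Bezrukavnikov, D.~Kazhdan, and Y.~Varshavsky, \emph{On
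the depth $r$ Bernstein projector}, Selecta Math. \textbf{22} (2016),
2271--2311.

\bibitem{BL} S.~Bhattacharya and S.~Li, \emph{Stability of certain
elements in the Bernstein center}, arXiv:2610.33327.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie,
Chapitres II et III}, Hermann, Paris, 1972.

\bibitem{CO} C.~Chan and M.~Oi, \emph{Green functions for
positive-depth Deligne--Lusztig induction}, arXiv:2506.04449.

\bibitem{DR} S.~DeBacker and M.~Reeder, \emph{Depth-zero supercuspidal
$L$-packets and their stability}, Ann. of Math. \textbf{169} (2009),
795--901.

\bibitem{DS} S.~DeBacker and L.~Spice, \emph{Stability of character sums
for positive-depth, supercuspidal representations}, J. Reine Angew.
Math. \textbf{742} (2018), 47--78; arXiv:1310.3306.

\bibitem{DHV} M.~Duflo, G.~Heckman, and M.~Vergne, \emph{Projection
d'orbites, formule de Kirillov et formule de Blattner}, M\'em. Soc.
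Math. France \textbf{15} (1984), 65--128.

\bibitem{Fin} J.~Fintzen, \emph{On the construction of tame
supercuspidal representations}, Compos. Math. \textbf{157} (2021),
2733--2746.

\bibitem{FKS} J.~Fintzen, T.~Kaletha, and L.~Spice, \emph{A twisted Yu
construction, Harish-Chandra characters, and endoscopy}, Duke Math. J.
\textbf{172} (2023), 2241--2301.

\bibitem{Ger} P.~G\'erardin, \emph{Weil representations associated to
finite fields}, J. Algebra \textbf{46} (1977), 54--101.

\bibitem{HC} Harish-Chandra, \emph{A submersion principle and its
applications}, in Geometry and analysis, Indian Acad. Sci., Bangalore,
1980, 95--102.

\bibitem{How} R.~Howe, \emph{Kirillov theory for compact $p$-adic
groups}, Pacific J. Math. \textbf{73} (1977), 365--381.

\bibitem{Kal} T.~Kaletha, \emph{Regular supercuspidal representations},
J. Amer. Math. Soc. \textbf{32} (2019), 1071--1170; arXiv:1602.03144.

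\bibitem{KP} D.~Kazhdan and A.~Polishchuk, \emph{Generalization of a
theorem of Waldspurger to nice representations}, in The orbit method in
geometry and physics, Progr. Math. \textbf{213}, Birkh\"auser, 2003;
arXiv:math/0106245.

\bibitem{KV06} D.~Kazhdan and Y.~Varshavsky, \emph{On endoscopic
decomposition of certain depth zero representations}, in Studies in Lie
theory, Progr. Math. \textbf{243}, Birkh\"auser, 2006;
arXiv:math/0408427.

\bibitem{KV12} D.~Kazhdan and Y.~Varshavsky, \emph{On endoscopic
transfer of Deligne--Lusztig functions}, Duke Math. J. \textbf{161}
(2012), 675--732; arXiv:0902.3426.

\bibitem{KM} J.-L. Kim and F.~Murnaghan, \emph{Character expansions and
unrefined minimal $K$-types}, Amer. J. Math. \textbf{125} (2003),
1199--1234.

\bibitem{Ree} M.~Reeder, \emph{Supercuspidal $L$-packets of positive
depth and twisted Coxeter elements}, J. Reine Angew. Math. \textbf{620}
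(2008), 1--33.

\bibitem{Spi} L.~Spice, \emph{Explicit asymptotic expansions in $p$-adic
harmonic analysis II}, arXiv:2108.12935.

\bibitem{Wal} J.-L. Waldspurger, \emph{Le lemme fondamental implique le
transfert}, Compositio Math. \textbf{105} (1997), 153--236.

\bibitem{Wei} A.~Weil, \emph{Sur certains groupes d'op\'erateurs
unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem{Yu} J.-K. Yu, \emph{Construction of tame supercuspidal
representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

\end{thebibliography}

\end{document}
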